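\documentclass[10pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\def\e{\varepsilon}
\def\R{\mathbb R}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}
\title{\sc Two-sided norm-resolvent estimates at all frequencies for one-dimensional high-contrast media and their Kronig-Penney limits}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Cherednichenko and Kiselev showed that a periodic high-contrast laminate is approximated by a Kronig-Penney model of $\delta'$-type, with a norm-resolvent error $O(\e^2)$ on compact sets of the spectral parameter. We determine this error, up to constant factors, at every point of the complex plane outside the two spectra. For non-periodic laminates the same upper bound holds at all frequencies, and the lower bound holds below the first resonance of the stiff layers, at which it can fail. Adding finitely many modes to each stiff layer restores the order $\e^2$ at the resonances. For an arbitrary measurable soft component we give a necessary and sufficient condition for norm-resolvent convergence.
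\end{abstract}

\section{Introduction}

When the stiffness of one component of a composite is proportional to the square of the size $\e$ of the microstructure, that component resonates at frequencies of order one, and classical homogenisation no longer applies. In one dimension the problem reads
\begin{equation}\label{orig}
-\bigl(a^\e(x/\e)u'\bigr)'-zu=f,\qquad f\in L^2(\R),\qquad
a^\e=\begin{cases}a&\text{on }E,\\ \e^2a&\text{on }F,\end{cases}
\end{equation}
where $E$ and $F=\R\setminus E$ are the ``stiff'' and ``soft'' components, and $a,$ $1/a$ are positive and bounded.

Cherednichenko and Kiselev \cite{CK} treated the \emph{two-layer periodic medium}. Its period consists of one soft interval, where $a=1,$ and one stiff interval, where $a$ is constant. They identified a limit operator $A_0,$ in which the stiff layers are rigid, and showed that it is unitarily equivalent to a Kronig-Penney operator of $\delta'$-type. Their main result bounds the difference $D_\e(z)$ of the two resolvents by $C\e^2$ on each Bloch fibre. Here $z$ lies in a compact set, away from the limit spectrum, the origin, and the Dirichlet spectrum of the soft interval. They also indicated that the method should give a worse estimate in the transitional regime $1\ll|z|\ll\e^{-2},$ and left aside the high-frequency regime $|z|\sim\e^{-2}.$ The estimate was later extended to measurable periodic coefficients, with expansions of all orders \cite{CCC}, and to periodic graphs \cite{CEKN}. These results also concern bounded $z.$

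We find the order of $\|D_\e(z)\|$ for all $z$ and remove the assumption of periodicity. Write $z=k^2,$ $\re k\ge0.$ Let $d$ be the distance from $k$ to the set of frequencies $\omega\ge0$ such that $\omega^2$ belongs to the spectrum of the original operator or of $A_0.$ Let $\delta$ be the distance from $k$ to the non-zero Neumann eigenfrequencies of the stiff layers. We call the latter the \emph{stiff resonances}; they start at a frequency $\omega_*/\e.$ Our main result (Theorem \ref{main}) is the relation
\begin{equation}\label{main_est}
\|D_\e(z)\|\asymp{\mathcal E}:=\theta+\min\biggl\{\frac{\theta}{d^2},\frac1{|k|d}\biggr\},\qquad
\theta:=\frac{\e}{(1+\e|k|)(1+\delta)},
\end{equation}
with constants independent of $\e$ and $z.$ For the medium of \cite{CK} it holds for all small $\e$ and \emph{all} $z$ at which $D_\e(z)$ is defined.

More generally, consider any laminate, periodic or not, whose layers have thicknesses bounded above and below and coefficients of uniformly bounded variation. Then the upper bound in \eqref{main_est} holds for all $z.$ The lower bound holds when $d$ is separated from zero, and also for every $d$ when $\e|k|\le(1-\gamma)\omega_*$ with a fixed $\gamma>0.$ The threshold $\omega_*$ is exact: at the first stiff resonance the lower bound can fail (Proposition \ref{counter}).

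Two consequences of \eqref{main_est} concern frequencies at a fixed distance from the spectrum. First, the error remains of order $\e^2$ throughout the transitional regime, with no loss. Second, in the high-frequency regime it is of order $\e/(1+\delta).$ At a stiff resonance the error is thus as large as the resolvent itself, and the Kronig-Penney model has to be modified.

Sections \ref{sec_setup} and \ref{sec_prelim} collect the tools, namely a formulation in terms of the flux and estimates on a single layer. In Section \ref{sec_comp} we compare \eqref{orig} to operators that retain finitely many modes in each stiff layer. This yields the upper bound, as well as a modified model with error $O(\e^2)$ at the resonances. Section \ref{sec_meas} deals with arbitrary measurable $F$ and $a.$ There we obtain a two-sided geometric estimate, which shows that the resolvents either converge in norm at the exact rate $\e^2$ or do not converge in norm at all. The proof of \eqref{main_est} is completed in Section \ref{sec_main}, and Section \ref{sec_KP} gives the Kronig-Penney form of the limit without periodicity.

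Throughout, $C$ and $c$ are positive constants that depend only on the structural constant $\Lambda$ introduced below, and on the numbers $N$ and $\gamma$ where these occur. We write $X\asymp Y$ for $cY\le X\le CY.$ The Lebesgue measure of a set $I$ is $|I|,$ the norm of $L^2(I)$ is $\|\cdot\|_I,$ and $\|\cdot\|=\|\cdot\|_\R.$

\section{Rescaling, limit operator, and flux}\label{sec_setup}

\subsection{The operators}

Let $E$ and $F=\R\setminus E$ be measurable sets of positive measure, and let $a$ be measurable with $\Lambda^{-1}\le a\le\Lambda.$ For $\e\in(0,1],$ the unitary dilation by $\e$ turns the operator in \eqref{orig} into the operator $A_\e$ of the form
\[
q_\e[u]=\int_Fa|u'|^2+\e^{-2}\int_Ea|u'|^2,\qquad u\in H^1(\R).
\]
Let $q_0$ be the restriction of $q_\e$ to $V_0:=\{u\in H^1(\R):u'=0\text{ a.e.\ on }E\}.$ It defines a self-adjoint operator $A_0$ in the $L^2$-closure $H_0$ of $V_0.$ With $P_0$ the orthogonal projection onto $H_0,$ set
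\[
R_\e(z):=(A_\e-z)^{-1},\qquad R_0(z):=(A_0-z)^{-1}P_0,\qquad D_\e(z):=R_\e(z)-R_0(z).
\]
For $\e\in[0,1]$ we write $\Sigma_\e:=\spec\sqrt{A_\e}$ and $d_\e:=\dist(k,\Sigma_\e),$ so that $d=\min\{d_0,d_\e\}\ge|\im k|.$

Since $\re k\ge0,$ one has $|\omega+k|^2\ge\omega^2+|k|^2$ for $\omega\ge0.$ The spectral theorem therefore gives
\begin{equation}\label{spectral}
q_\e[u]+|k|^2\|u\|^2\le d_\e^{-2}\|f\|^2,\qquad u=R_\e(z)f,\quad\e\in[0,1].
\end{equation}
The same bound holds for any closed restriction of $q_\e,$ with the corresponding distance in place of $d_\e.$

\subsection{The flux}

For $\e\in[0,1]$ put $b_\e:=a^{-1}({\bf 1}_F+\e^2{\bf 1}_E).$ Let $W_\e$ be the space of $\xi\in H^1_{\rm loc}(\R)$ for which $\|\xi\|^2_{W_\e}:=\int(|\xi'|^2+b_\e|\xi|^2)$ is finite. Thus $W_\e=H^1(\R)$ for $\e>0.$ For a bounded interval $I$ with $|I\cap F|>0$ one has
\begin{equation}\label{poinc}
\sup_I|\xi|^2\le\frac{2}{|I\cap F|}\int_{I\cap F}|\xi|^2+2|I|\int_I|\xi'|^2.
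\end{equation}
Hence $W_0$ is a Hilbert space. We call $F$ \emph{thick} if $\inf_x|F\cap(x,x+L)|>0$ for some $L.$ In that case \eqref{poinc} shows that $W_0=H^1(\R),$ with equivalent norms.

\begin{lemma}\label{flux}
Let $\e\in[0,1]$ and $z\notin\spec A_\e.$ A function $u\in L^2(\R)$ equals $R_\e(z)f$ if and only if
\begin{equation}\label{system}
u'=b_\e\sigma,\qquad-\sigma'-zu=f
\end{equation}
for some $\sigma\in W_\e,$ called the flux. For $z=-1$ and all $\xi\in W_\e,$
\begin{equation}\label{dual}
\|f+\xi'\|^2+\int b_\e|\xi|^2=\langle R_\e(-1)f,f\rangle+\|\xi-\sigma\|_{W_\e}^2.
\end{equation}
\end{lemma}

\begin{proof}
If \eqref{system} holds, then $u\in\dom q_\e,$ and $q_\e(u,\phi)=\int\sigma\overline{\phi'}=-\int\sigma'\overline\phi$ for $\phi\in\dom q_\e.$ There are no terms at infinity: $(\sigma\overline\phi)'$ is integrable, while $\sigma=O(|x|^{1/2})$ and $\phi\in L^2$ force the limits of $\sigma\overline\phi$ to vanish. Hence $u=R_\e(z)f.$ The flux is unique, because $|F|>0.$

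Conversely, let $z=-1,$ let $\sigma$ minimise the left-hand side of \eqref{dual}, and put $u=f+\sigma'.$ The Euler equation is $u'=b_\e\sigma,$ so $u=R_\e(-1)f.$ The minimum equals $\|u\|^2+q_\e[u]=\langle u,f\rangle,$ which gives \eqref{dual}. For other $z,$ use the identity $u=R_\e(-1)\bigl(f+(z+1)u\bigr).$
\end{proof}

The next lemma will be used to bound $\|D_\e(z)\|$ from below.

\begin{lemma}\label{test}
Let $F$ be thick, $d>0,$ $u_0\in\dom A_0,$ $f=(A_0-z)u_0,$ and $v=D_\e(z)f.$ Let $\sigma_0,$ $\sigma_\e$ be the fluxes of $u_0=R_0(z)f$ and $u_\e=R_\e(z)f.$ Put $\xi=\sigma_\e-\sigma_0$ and $S^2=\int_Ea^{-1}|\sigma_0|^2.$ Then
\begin{gather}
\e^2\biggl|\int_Ea^{-1}\sigma_\e\overline{\sigma_0}\biggr|\le\|D_\e(z)\|\,\|f\|^2,\label{test1}\\
-\xi'=zv,\qquad\int b_\e|\xi|^2\le2|z|\|v\|^2+\e^2S^2.\label{test2}
\end{gather}
\end{lemma}

\begin{proof}
The function $f_*=(A_0-\bar z)u_0=-\sigma_0'-\bar zu_0$ has the same norm as $f.$ Integration by parts gives
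\[
\langle u_\e,f_*\rangle=\int b_\e\sigma_\e\overline{\sigma_0}-z\langle u_\e,u_0\rangle,\qquad
\langle u_0,f_*\rangle=\langle f,u_0\rangle=\int b_0\sigma_\e\overline{\sigma_0}-z\langle u_\e,u_0\rangle.
\]
Subtracting, we obtain \eqref{test1}. By \eqref{system}, $-\xi'=zv$ and $v'=b_\e\xi+(b_\e-b_0)\sigma_0.$ Therefore
\[
z\|v\|^2=\int\xi\overline{v'}=\int b_\e|\xi|^2+\e^2\int_Ea^{-1}\xi\overline{\sigma_0}.
\]
The modulus of the last term is at most $\frac12\int b_\e|\xi|^2+\frac12\e^2S^2,$ and \eqref{test2} follows.
\end{proof}

\section{Preliminary observations on a single layer}\label{sec_prelim}

\begin{definition}
The medium is a \emph{regular laminate} if, up to their endpoints, it consists of alternating stiff layers $E_n=(\alpha_n,\beta_n)$ and soft layers $F_n=(\beta_n,\alpha_{n+1}),$ $n\in\mathbb Z,$ with lengths in $[\Lambda^{-1},\Lambda],$ and the variation of $a$ on each layer is at most $\Lambda.$
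\end{definition}

This is assumed in Sections \ref{sec_prelim}, \ref{sec_comp} and \ref{sec_main}. No relation between different layers is required.

\subsection{Energy density}

\begin{lemma}\label{energy}
Let $I$ be a subinterval of a layer, $t\in(0,1],$ and $t|I||\im k|\le\Lambda.$ If $u'=t^2\sigma/a$ and $-\sigma'-k^2u=g$ on $I,$ then $p:=t^2|\sigma|^2+|k|^2|u|^2$ satisfies
\[
\sup_Ip\le C\bigl(\inf_Ip+t^2\|g\|_I^2\bigr).
\]
\end{lemma}

\begin{proof}
The function $e=t^2|\sigma|^2/a+|k|^2|u|^2$ is comparable to the continuous function $p.$ In the sense of measures,
\[
de=t^2|\sigma|^2\,d(1/a)+2t^2a^{-1}\re\bigl[\overline\sigma\bigl((|k|^2-k^2)u-g\bigr)\bigr]dx.
\]
Since $\bigl||k|^2-k^2\bigr|=2|k||\im k|,$ it follows that
\[
|de|\le p\,d\mu+\Lambda t^2|I||g|^2dx,\qquad d\mu:=|d(1/a)|+\Lambda\bigl(2t|\im k|+|I|^{-1}\bigr)dx.
\]
As $\mu(I)\le C,$ the claim follows from the Gronwall inequality for measures, applied in both directions.
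\end{proof}

On a soft layer we take $t=1$ and $|I|=\Lambda^{-1}(1+|\im k|)^{-1}.$ For every $k,$ this gives
\begin{equation}\label{trace}
\sup_{F_n}\bigl(|\sigma|^2+|k|^2|u|^2\bigr)\le C(1+|\im k|)\int_{F_n}\bigl(|\sigma|^2+|k|^2|u|^2\bigr)+C\|g\|^2_{F_n}.
\end{equation}

\subsection{Modes of a stiff layer}

Let $0=\omega_{n,0}^2<\omega_{n,1}^2<\dots$ be the Neumann eigenvalues of $-(a\varphi')'$ on $E_n,$ and let $\varphi_{n,j}$ be real orthonormal eigenfunctions. The quantities used in the Introduction are
\[
\Omega_{n,j}:=\omega_{n,j}/\e,\qquad\delta:=\inf_{n\in\mathbb Z,\ j\ge1}|k-\Omega_{n,j}|,\qquad\omega_*:=\inf_n\omega_{n,1}.
\]
We shall use the classical bounds
\begin{equation}\label{modes}
c\le\omega_{n,1}\le C,\qquad\sup_{E_n}|\varphi_{n,j}|\le C,\qquad\biggl|\omega_{n,j}\int_{E_n}a^{-1/2}-\pi j\biggr|\le C.
\end{equation}
The first follows from the min-max principle, and the second from Lemma \ref{energy} with $t=1,$ $k=\omega_{n,j}.$ For the third, let $a$ be smooth and define the Pr\"ufer angle by $\omega\sqrt a\,\varphi=r\cos\vartheta,$ $a\varphi'=-r\sin\vartheta.$ It satisfies $\vartheta'=\omega a^{-1/2}-\frac14(\log a)'\sin2\vartheta$ and gains $\pi j$ across the layer. The general case follows by mollification, under which the variation of $a$ stays bounded and the eigenvalues converge.

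For each $n$ we now choose a set $J_n$ of ``retained'' indices, which contains $0$ and has at most $N$ elements. Put
\[
K:=|k|+\e^{-1},\qquad\delta_n:=\min_{j\notin J_n}|k-\Omega_{n,j}|.
\]
By \eqref{modes}, a unit interval contains at most $C$ of the numbers $\omega_{n,j},$ $j\notin J_n,$ and every interval in $[0,\infty)$ of length $C$ contains at least one of them. Hence
\begin{equation}\label{sums}
|\im k|\le\delta_n\le|\im k|+C\e^{-1},\qquad\sum_{j\notin J_n}|k-\Omega_{n,j}|^{-2}\le C\bigl(\delta_n^{-2}+\e^2\bigr).
\end{equation}
For a solution $u$ with flux $\sigma$ and right-hand side $g$ we write
\[
Y_n(u):=\|g\|_{E_n}+|\sigma(\alpha_n)|+|\sigma(\beta_n)|,\qquad X_n(u):=Y_n(u)+|k|\bigl(|u(\alpha_n)|+|u(\beta_n)|\bigr).
\]

\begin{lemma}\label{stiff}
Let $\e|\im k|\le1,$ and let $u'=\e^2\sigma/a,$ $-\sigma'-k^2u=g$ on $E_n.$ Let $w$ be the component of $u$ orthogonal in $L^2(E_n)$ to $\varphi_{n,j},$ $j\in J_n.$ Then
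\begin{equation}\label{w_est}
\sup_{E_n}|w|\le\frac{CY_n(u)}{K\delta_n},\qquad\sup_{E_n}|w|\le\frac{CX_n(u)}{K(1+\delta_n)}.
\end{equation}
\end{lemma}

\begin{proof}
By the Green formula, the Fourier coefficients of $u$ and $g$ satisfy
\begin{equation}\label{fourier}
(\Omega_{n,j}^2-k^2)u_j=G_j:=g_j+\bigl[\sigma\varphi_{n,j}\bigr]_{\alpha_n}^{\beta_n},\qquad|G_j|\le CY_n(u).
\end{equation}
For $j\ge1$ one has $|\Omega_{n,j}+k|\ge c(\Omega_{n,j}+K).$ Moreover, $\e\le C/\delta_n$ by \eqref{sums}. Using the second part of \eqref{sums}, we obtain
\[
\int_{E_n}\bigl(\e^{-2}a|w'|^2+K^2|w|^2\bigr)=\sum_{j\notin J_n}(\Omega_{n,j}^2+K^2)|u_j|^2\le C\delta_n^{-2}Y_n(u)^2.
\]
The Sobolev embedding now gives $\e^{-1}\sup|w|\le CY_n(u)/\delta_n.$ Next, $w$ solves the same system as $u,$ with flux $\e^{-2}aw'$ and right-hand side $g-\sum_{j\in J_n}G_j\varphi_{n,j},$ whose norm is at most $CY_n(u).$ Lemma \ref{energy} with $t=\e,$ $I=E_n$ gives
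\[
|k|\sup|w|\le C(\delta_n^{-1}+\e)Y_n(u)\le CY_n(u)/\delta_n.
\]
The sum of these two bounds is the first estimate in \eqref{w_est}.

The first estimate implies the second if $\delta_n\ge\omega_*/2.$ Otherwise $\e|k|\ge\omega_*/2,$ so that $K(1+\delta_n)\le C|k|.$ In this case Lemma \ref{energy} gives $|k|\sup|u|\le CX_n(u),$ and $\sup|w|\le C\sup|u|$ by \eqref{modes}.
\end{proof}

\section{Comparison to operators with finitely many stiff modes}\label{sec_comp}

Let $\tilde V$ consist of those $u\in H^1(\R)$ whose restriction to each $E_n$ is a linear combination of $\varphi_{n,j},$ $j\in J_n.$ The restriction of $q_\e$ to $\tilde V$ defines a self-adjoint operator $\tilde A_\e$ in the $L^2$-closure of $\tilde V.$ Let $\tilde R_\e(z)$ be its resolvent, extended by zero to the orthogonal complement. Put
\[
\tilde d:=\dist\bigl(k,\spec\tilde A_\e^{1/2}\bigr),\qquad\tilde\delta:=\inf_n\delta_n,\qquad\tilde\theta:=\frac1{K(1+\tilde\delta)}.
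\]
If $J_n=\{0\}$ for all $n,$ then $\tilde A_\e=A_0,$ $\tilde d=d_0$ and $\tilde\theta=\theta.$

\begin{theorem}\label{comparison}
For all $\e\in(0,1]$ and all $z$ outside the spectra of $A_\e$ and $\tilde A_\e,$
\begin{equation}\label{comp}
c\,\tilde\theta\le\|R_\e(z)-\tilde R_\e(z)\|\le C\,\tilde\theta\,\bigl(1+\tilde d^{-1}\bigr)\bigl(1+d_\e^{-1}\bigr).
\end{equation}
\end{theorem}

\begin{proof}
I. \emph{Upper bound.} If $\e|\im k|>1,$ then $K\le2|k|$ and $1+\tilde\delta\le C|\im k|.$ By \eqref{spectral}, each resolvent then has norm at most $(|k||\im k|)^{-1}\le C\tilde\theta.$ We may therefore assume $\e|\im k|\le1.$

Let $v=\tilde R_\e(z)f$ and $u=R_\e(\bar z)g.$ The functional
\[
{\mathcal F}(\phi):=\langle f+zv,\phi\rangle-q_\e(v,\phi),\qquad\phi\in H^1(\R),
\]
vanishes on $\tilde V,$ and ${\mathcal F}(u)=\langle(R_\e(z)-\tilde R_\e(z))f,g\rangle.$ Since $C_0^\infty(F_n)\subset\tilde V,$ the function $\varsigma=av'$ satisfies $-\varsigma'-zv=f$ on each soft layer. We define $X_n(v),$ $Y_n(v)$ using the boundary values of $\varsigma$ from the soft side. From \eqref{trace}, \eqref{spectral} and $|\im k|\le\min\{\tilde d,d_\e\}$ we get
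\begin{equation}\label{X}
\sum_nX_n(v)^2\le C\bigl(1+\tilde d^{-2}\bigr)\|f\|^2,\qquad\sum_nX_n(u)^2\le C\bigl(1+d_\e^{-2}\bigr)\|g\|^2.
\end{equation}
Integration by parts on the soft layers gives ${\mathcal F}=\sum_n{\mathcal F}_n,$ where
\[
{\mathcal F}_n(\phi):=\int_{E_n}\bigl((f+zv)\overline\phi-\e^{-2}av'\overline{\phi'}\bigr)+\bigl[\varsigma\overline\phi\,\bigr]_{\alpha_n}^{\beta_n}.
\]
A retained mode on $E_n$ extends to an element of $\tilde V$ that vanishes on all other stiff layers. Hence ${\mathcal F}_n$ annihilates it, and ${\mathcal F}_n(u)={\mathcal F}_n(w)$ with $w$ as in Lemma \ref{stiff}. On $E_n$ the functions $v$ and $w$ are orthogonal both in $L^2$ and in energy. Only the terms containing $f$ and $\varsigma$ remain, so that
\begin{equation}\label{local}
\bigl|\langle(R_\e(z)-\tilde R_\e(z))f,g\rangle\bigr|\le C\sum_nY_n(v)\sup_{E_n}|w|.
\end{equation}
The upper bound follows from the second estimate in \eqref{w_est}, applied with $\bar k$ in place of $k,$ and from \eqref{X}.

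II. \emph{Lower bound.} Choose $n$ and $j\notin J_n$ with $|\Omega_{n,j}-k|\le1+\tilde\delta.$ By \eqref{sums}, $|\Omega_{n,j}+k|\le CK,$ whence $|\Omega_{n,j}^2-k^2|\le C/\tilde\theta.$ Let $f$ be the extension of $\varphi_{n,j}$ by zero. It is orthogonal to $\tilde V,$ so $\tilde R_\e(z)f=0.$ Put $u=R_\e(z)f$ and $\eta=\|u\|/\tilde\theta.$ Since $q_\e[u]\le|k|^2\|u\|^2+\|u\|$ and $f=0$ on $F,$ the bound \eqref{trace} for the flux $\sigma$ of $u$ gives
\[
|\sigma(\alpha_n)|^2+|\sigma(\beta_n)|^2\le C(1+\tilde\delta)\bigl(|k|^2\|u\|^2+\|u\|\bigr)\le C(\eta^2+\eta).
\]
Now \eqref{fourier}, with $g_j=1,$ implies $1\le C(\eta+\sqrt\eta).$ Hence $\eta\ge c.$
\end{proof}

One can also state the result without reference to the spectrum of $A_\e.$

\begin{corollary}\label{limit_only}
There is $c_0>0,$ depending only on $\Lambda$ and $N,$ with the following property. If $\e\le c_0,$ $\rho\in(0,1],$ $\tilde d\ge\rho$ and $|k|\tilde\theta\le c_0\rho,$ then $d_\e\ge\rho/2,$ and
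\[
c\,\tilde\theta\le\|R_\e(z)-\tilde R_\e(z)\|\le C\rho^{-2}\tilde\theta.
\]
\end{corollary}

\begin{proof}
Suppose that $\omega\in\Sigma_\e$ and $|\omega-k|<\rho/2.$ Then $\tilde d(\omega)\ge\rho/2.$ In particular $\omega>0,$ since slowly varying functions in $V_0$ show that $0\in\spec\tilde A_\e.$ Apply \eqref{comp} at the frequency $\omega+{\rm i}t,$ multiply by $t,$ and let $t\downarrow0.$ As $\|R_\e\|\ge(t|2\omega+{\rm i}t|)^{-1}$ and $\tilde R_\e$ stays bounded, we obtain
\[
\rho\le C\omega\,\tilde\theta(\omega)\le C\bigl(|k|\tilde\theta(k)+\e\rho\bigr).
\]
This is impossible for small $c_0.$ The estimate now follows from \eqref{comp}.
\end{proof}

\begin{corollary}[High-frequency model]\label{high}
Let $\varkappa\ge0$ and $r,\rho\in(0,1],$ and take $J_n=\{0\}\cup\{j:|\omega_{n,j}-\varkappa|<2r\}.$ If $\e\le c_0r\rho,$ $|\e k-\varkappa|\le r$ and $\tilde d\ge\rho,$ then
\[
\|R_\e(z)-\tilde R_\e(z)\|\le\frac{C\e^2}{r\rho^2(1+\e|k|)},
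\]
where $c_0$ and $C$ depend only on $\Lambda.$
\end{corollary}

\begin{proof}
One has $N\le C$ by \eqref{modes}, and $\tilde\delta\ge r/\e.$ Thus $|k|\tilde\theta\le\e/r,$ and Corollary \ref{limit_only} applies.
\end{proof}

For the two-layer periodic medium and $4r\le\omega_*,$ this model adds at most one cosine mode to each rigid layer.

\begin{remark}\label{fibres}
For a periodic laminate and $J_n=\{0\},$ the above proofs apply to each Bloch fibre. One replaces $H^1(\R)$ by the $\tau$-quasiperiodic functions and takes sums and integrals over a period. The distances $d_0,$ $d_\e$ then refer to the spectra of the fibres, and the constants do not depend on $\tau\in[0,2\pi).$ (Zero is an eigenvalue of either fibre exactly when $\tau=0.$) For the two-layer medium, the fibres of $A_0$ are the operators $A_{\rm hom}^{(\tau)}$ of \cite{CK}, up to a gauge transformation and the identification of the constants on the stiff layer with $\mathbb C.$ Since $\theta\asymp\e^2$ on compact sets, Corollary \ref{limit_only} contains the main estimate of \cite{CK} for small $\e.$ It also shows that only the limit spectrum needs to be excluded.
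\end{remark}

\section{Arbitrary measurable components}\label{sec_meas}

In this section $E,$ $F$ and $a$ are only assumed to be as in Section \ref{sec_setup}. For $\lambda>0$ define
\[
\Theta(\lambda):=\sup\bigl\{|I||I\cap E|:\ I\text{ is a bounded interval},\ \lambda|I||I\cap F|\le1\bigr\}\in(0,\infty].
\]
If $F$ is thick, then $|I\cap F|/|I|$ is bounded below for long intervals, so $\Theta(\lambda)=O(1+\lambda^{-1}).$ If $F$ is not thick, there are intervals of any given length with $|I\cap F|$ arbitrarily small, so $\Theta(\lambda)=\infty.$

\begin{theorem}\label{measurable}
For all $\e\in(0,1]$ and $z\ne0$ with $d>0,$
\[
c\min\bigl\{|z|^{-1},\e^2\Theta(|z|)\bigr\}\le\|D_\e(z)\|\le C\bigl(1+|k|/d\bigr)^2\min\bigl\{|z|^{-1},\e^2\Theta(|z|)\bigr\}.
\]
In particular, for $z\notin[0,\infty)$ one has $\|D_\e(z)\|\to0$ if and only if $F$ is thick, and then the rate is exactly $\e^2.$
\end{theorem}

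\begin{proof}
I. \emph{Reduction to $z=-1.$} The resolvent identity gives
\[
D_\e(z)=\bigl(1+(z-z')R_\e(z)\bigr)D_\e(z')\bigl(1+(z-z')R_0(z)\bigr).
\]
We use it with $z'=-|z|,$ and also with the two points interchanged. For $\omega\ge0,$
\[
1\le\frac{\omega^2+|z|}{|\omega^2-z|}\le1+\frac{2|k|}{|\omega-k|}.
\]
Hence $\|D_\e(-|z|)\|\le\|D_\e(z)\|\le(1+2|k|/d)^2\|D_\e(-|z|)\|.$ A dilation of the medium by the factor $|k|$ now reduces the claim to $z=-1.$

Let $\sigma_0$ be the flux of $R_0(-1)f.$ By \eqref{dual}, used for $\e$ and for $0,$
\begin{equation}\label{minimum}
\langle D_\e(-1)f,f\rangle=\min_{\xi\in H^1(\R)}\biggl\{\|\xi-\sigma_0\|^2_{W_0}+\e^2\int_Ea^{-1}|\xi|^2\biggr\},\qquad\|\sigma_0\|_{W_0}\le\|f\|.
\end{equation}
Thus $0\le D_\e(-1)\le R_\e(-1)\le1.$ Call an interval $I$ \emph{critical} if $|I||I\cap F|=1.$ For such $I$ one has $|I|\ge1,$ and \eqref{poinc} gives
\begin{equation}\label{critical}
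\sup_I|\xi|^2\le2\Lambda|I|\int_I\bigl(|\xi'|^2+b_0|\xi|^2\bigr).
\end{equation}

II. \emph{Upper bound.} If $\Theta(1)<\infty,$ then $F$ is thick and $\R$ can be partitioned into critical intervals. By \eqref{critical}, $\int_E|\sigma_0|^2\le C\Theta(1)\|f\|^2.$ It remains to take $\xi=\sigma_0$ in \eqref{minimum}.

III. \emph{Lower bound.} Every interval admissible in $\Theta(1)$ is contained in a critical one. It is therefore enough to consider a critical interval $I,$ of length $L.$ Let $\nu=\lceil2\Lambda^2\rceil,$ and write $3I$ for the concentric interval of triple length. There is an interval $I'\subset I$ such that
\[
|I'|\ge cL,\qquad|I'\cap E|\ge c|I\cap E|,\qquad|3I'\cap F|\le|I\cap F|/\nu.
\]
Indeed, if $L^2\ge6\nu,$ divide $I$ into $\nu$ equal parts and take the middle third of the part containing the least of $F.$ Then $|I'|\ge2/L=2|I\cap F|,$ so $|I'\cap E|\ge|I'|/2.$ If $L^2<6\nu,$ divide $I$ into $18\nu^2$ equal parts and take the part containing the most of $E.$ Then $|3I'|<1/(\nu L)=|I\cap F|/\nu.$

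Let $\chi_I$ be the trapezoidal function equal to $1$ on $I$ and to $0$ outside $3I,$ and define $\chi_{I'}$ likewise. Put
\[
t=\frac{\int b_0\chi_{I'}}{\int b_0\chi_I}\le\frac12,\qquad\sigma_0=\chi_{I'}-t\chi_I,\qquad u_0(x)=\int_{-\infty}^xb_0\sigma_0,\qquad f=u_0-\sigma_0'.
\]
The function $u_0$ vanishes outside $3I,$ and $|u_0|\le C/L.$ Hence $\|f\|^2\le C/L,$ and $\sigma_0$ is the flux of $u_0=R_0(-1)f$ by Lemma \ref{flux}. Note that $\sigma_0\ge1/2$ on $I'.$

Let $\xi\in H^1(\R).$ If $\sup_I|\xi-\sigma_0|\ge1/4,$ the first term in \eqref{minimum} is at least $c/L,$ by \eqref{critical}. Otherwise $|\xi|\ge1/4$ on $I',$ and the second term is at least $c\e^2|I\cap E|.$ Dividing by $\|f\|^2,$ we obtain $\|D_\e(-1)\|\ge c\min\{1,\e^2L|I\cap E|\},$ as required.
\end{proof}

\begin{remark}
On the line $\im k=1,$ Theorem \ref{measurable} gives the error $O(\e^2|z|)$ for thick $F.$ For regular laminates and $\e|k|\le\omega_*/2,$ Theorem \ref{comparison} removes the factor $|z|.$ In general this factor cannot be improved.

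To see this, let $a=1,$ and let $F$ be thick and contain, for a sequence of numbers $\omega\to\infty,$ translates of the following pattern with $h=\omega^{-2}$: soft for $|x|<h,$ stiff for $h<|x|<1+h,$ and soft for $1+h<|x|<2+h.$ Let $u_0$ be odd, vanish outside the pattern, and equal $x/h,$ $1$ and $\chi(y)\cos\omega y$ on its three parts with $x>0.$ Here $y=x-1-h,$ and $\chi$ is smooth, equal to $1$ near $0$ and to $0$ near $1.$ Then $u_0\in\dom A_0,$ and its flux on the stiff parts is $\omega^2(1+h-|x|).$ For $k=\omega+{\rm i},$ in the notation of Lemma \ref{test}, one has $\|f\|\le C\omega$ and $S^2=2\omega^4/3.$ As $\e\to0$ we have $v\to0,$ so $\xi\to0$ in $W_0=H^1(\R)$ by \eqref{test2}. Now \eqref{test1} yields $\liminf_{\e\to0}\e^{-2}\|D_\e(z)\|\ge c|z|.$
\end{remark}

\section{Behaviour near the spectrum and the main result}\label{sec_main}

Theorem \ref{comparison} determines the error when $d$ is separated from zero. It remains to show that the growth of $\mathcal E$ as $d\to0$ is attained.

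\begin{theorem}\label{main}
For every regular laminate, all $\e\in(0,1]$ and all $z\notin\spec A_\e\cup\spec A_0,$
\[
c\,\theta\le\|D_\e(z)\|\le C{\mathcal E},
\]
with $\theta$ and $\mathcal E$ as in \eqref{main_est}. Given $\gamma\in(0,1),$ there is $\e_0=\e_0(\Lambda,\gamma)>0$ such that $\|D_\e(z)\|\asymp{\mathcal E}$ for $\e\le\e_0$ in each of the following cases:

{\rm(a)} $d\ge\gamma;$

{\rm(b)} $\e|k|\le(1-\gamma)\omega_*;$

{\rm(c)} the medium is the two-layer periodic one, with no further restriction on $z.$
\end{theorem}

\begin{proof}
The first assertion follows from Theorem \ref{comparison} with $J_n=\{0\}$ and from the bound $\|D_\e(z)\|\le2/(|k|d),$ see \eqref{spectral}. It implies (a), and allows us to assume $d\le1$ in (b) and (c). In these cases it suffices to prove \emph{one} of the inequalities
\begin{equation}\label{either}
\|D_\e(z)\|\ge c\,\theta/d^2,\qquad\|D_\e(z)\|\ge c/(|k|d).
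\end{equation}

I. \emph{Case {\rm(b)}: reductions.} Here $\delta\asymp\e^{-1},$ so $\theta\asymp\e^2.$ Suppose first that $|k|\le12d.$ An interval of length $1/|k|\ge1/12$ with left endpoint $\alpha_0$ shows that $\Theta(|z|)\ge c/|z|.$ Theorem \ref{measurable} then gives $\|D_\e(z)\|\ge c\e^2/|z|\ge c\,\theta/d^2.$

Let $|k|>12d.$ If $d_0>6d,$ then $d=d_\e,$ and
\[
\|D_\e(z)\|\ge\|R_\e(z)\|-\|R_0(z)\|\ge\frac1{3|k|d}-\frac1{6|k|d},
\]
which is the second inequality in \eqref{either}. We may thus assume that there is $\omega\in\Sigma_0$ with $|\omega-k|\le6d.$ In particular, $\omega\asymp|k|.$

II. \emph{Case {\rm(b)}: the flux of an approximate eigenfunction.} Take $u_0\in\dom A_0$ with $\|u_0\|=1$ such that $h=(A_0-\omega^2)u_0$ is as small in norm as required below. We use the notation of Lemma \ref{test}. Then $\|f\|\le C|k|d.$ We claim that
\begin{equation}\label{observ}
S\ge c|k|.
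\end{equation}
On $E_n$ both $u_0$ and $h$ are constant, and $\sigma_0$ is affine with slope $-\omega^2u_0-h.$ Hence
\[
Q_n:=|\sigma_0(\beta_n)|^2+\omega^4|u_0(\beta_n)|^2\le C\bigl(\|\sigma_0\|^2_{E_n}+\|h\|^2_{E_n}\bigr).
\]
On the adjacent soft layer, $\sup_{F_n}|\sigma_0|^2\le C(Q_n+\|h\|_{F_n}^2).$ For $\omega\ge1$ this follows from Lemma \ref{energy}. For $\omega\le1$ it follows from the Gronwall inequality for the pair $(\sigma_0,\omega^2u_0),$ which solves a system with bounded coefficients. Summing over $n,$ we find
\[
\omega^2-\|h\|\le q_0[u_0]=\int_Fa^{-1}|\sigma_0|^2\le C\bigl(S^2+\|h\|^2\bigr),
\]
and \eqref{observ} follows.

III. \emph{Case {\rm(b)}: conclusion.} Let $\eta>0$ be a small constant. If $\|v\|\ge\eta,$ then $\|D_\e(z)\|\ge\eta/\|f\|,$ which gives the second inequality in \eqref{either}. Suppose that $\|v\|<\eta.$ On the soft layers, $(v,\xi)$ solves the homogeneous system. Since $|\im k|\le1,$ the estimates \eqref{trace}, \eqref{test2} and \eqref{observ} give
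\[
\sum_n\bigl(|\xi(\alpha_n)|^2+|\xi(\beta_n)|^2\bigr)\le C\bigl(|k|^2\|v\|^2+\e^2S^2\bigr)\le C(\eta+\e)^2S^2.
\]
Let $\xi_*$ be affine on each $E_n$ and agree with $\xi$ at its endpoints. Its norm in $L^2(E,dx/a)$ is at most $C(\eta+\e)S.$

In that space, let $\mathcal L$ be the operator $-a\,d^2/dx^2$ with Dirichlet conditions on each $E_n.$ The derivative of an eigenfunction of $\mathcal L$ on $E_n$ is a Neumann eigenfunction of $-(a\varphi')'$ with the same positive eigenvalue. Hence ${\mathcal L}\ge\omega_*^2.$ On $E$ one has $-a\xi''=zav'=\e^2z\sigma_\e,$ that is,
\[
\sigma_\e-\sigma_0-\xi_*=Z\sigma_\e,\qquad Z:=\e^2z{\mathcal L}^{-1}.
\]
The operator $Z$ is normal and $\|Z\|\le1-\gamma.$ Therefore $\|(1-Z)^{-1}\|\le1/\gamma$ and $\re(1-Z)^{-1}\ge1/2.$ Since $\sigma_\e=(1-Z)^{-1}(\sigma_0+\xi_*)$ on $E,$ we obtain
\[
\re\int_Ea^{-1}\sigma_\e\overline{\sigma_0}\ge\bigl(\tfrac12-C(\eta+\e)\bigr)S^2\ge\tfrac14S^2,
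\]
once $\eta$ and $\e_0$ are fixed small enough. By \eqref{test1} and \eqref{observ}, $\|D_\e(z)\|\ge c\e^2/d^2.$ This proves (b).

IV. \emph{Case {\rm(c)}: dispersion relations.} By (b) with $\gamma=1/2,$ we may assume that $\e|k|\ge\omega_*/2.$ Let $l,$ $m$ be the lengths of the soft and stiff layers, let $a$ be the stiff coefficient, and put $\zeta=\e/\sqrt a,$ $\phi=\zeta m\omega.$ The stiff resonances correspond to $\phi=\pi,2\pi,\dots$ The half-traces of the transfer matrices over a period are
\[
\Delta_0(\omega)=\cos\omega l-\tfrac12m\omega\sin\omega l,\qquad
\Delta_\e(\omega)=\cos\omega l\cos\phi-\tfrac12(\zeta+\zeta^{-1})\sin\omega l\sin\phi.
\]
The frequencies of the Bloch fibres form the sets $\Sigma_\e^\tau=\{\omega\ge0:\Delta_\e(\omega)=\cos\tau\},$ whose union is $\Sigma_\e;$ the same holds with $0$ in place of $\e.$ Put $s=|k|\theta$ and $I=\{\omega\in\R:|\omega-k|\le4\}.$ Since $K\le C|k|$ and $1+\delta\le C/\e\le C|k|,$
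\begin{equation}\label{s}
c/|k|\le s\le(1+\delta)^{-1}.
\end{equation}
On $I$ one has $|\Delta_0'|\le C|k|.$ On $I\cap\Sigma_0$ one has $|\sin\omega l|\le4/(m\omega),$ and therefore
\[
|\Delta_0'|\ge M_0:=\tfrac12ml|k|-C.
\]
Next, $|\Delta_\e'|\le l|\sin\phi|/(2\zeta)+C.$ For small $\e$ one has $\phi\ge1$ on $I,$ so that $|\sin\phi|\le\phi\sin1<0.85\,\phi.$ Also, $|\sin\phi|\le\zeta m(\delta+4)$ on $I.$ Thus, for small $\e,$
\begin{equation}\label{slopes}
M_\e:=\max_I|\Delta_\e'|\le\min\{0.9\,M_0,\ C/s\}.
\end{equation}

V. \emph{Case {\rm(c)}: conclusion.} Let $r=\eta\min\{s,d\},$ where $\eta\in(0,1)$ is a small constant. We claim that for some $\tau$ one of the sets $\Sigma_0^\tau,$ $\Sigma_\e^\tau$ contains a point $\omega$ with $|\omega-k|\le3d$ whose distance to the other set is at least $r.$

Suppose not. By the definition of $d,$ there is then $\omega_1\in\Sigma_0$ with $|\omega_1-k|\le d+r\le2d.$ In $I,$ the function $\Delta_0$ is strictly monotone for as long as it stays in $[-1,1].$ In one of the two directions from $\omega_1$ it must change by at least $1$ before leaving $[-1,1].$ Hence $\Sigma_0$ contains a segment with endpoints $\omega_1,$ $\omega_2$ and length $t=\min\{d,c/|k|\}.$ By assumption there are $\omega_1',\omega_2'\in I$ with $|\omega_i'-\omega_i|<r$ and $\Delta_\e(\omega_i')=\Delta_0(\omega_i).$ Therefore $M_0t\le M_\e(t+2r).$ By \eqref{slopes} and \eqref{s},
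\[
r\ge c|k|st\ge c\min\{s,d\},
\]
with $c$ independent of $\eta.$ For small $\eta$ this is a contradiction, and the claim is proved.

For the point $\omega$ so obtained and any $\omega'$ in the other set,
\[
\biggl|\frac1{\omega^2-z}-\frac1{\omega'^2-z}\biggr|
=\frac{|\omega-\omega'|}{|\omega-k||\omega'-k|}\cdot\frac{\omega+\omega'}{|\omega+k||\omega'+k|}
\ge\frac{r}{3d(r+3d)}\cdot\frac c{|k|}.
\]
The fibres of $R_\e(z)$ and $R_0(z)$ are normal operators. Hence the norm of their difference is at least the distance from any eigenvalue of one to the spectrum of the other. These fibres are norm-continuous in $\tau,$ so $\|D_\e(z)\|$ is the supremum of the norms of their differences. We conclude that
\[
\|D_\e(z)\|\ge\frac{cr}{|k|d^2}=c\eta\min\biggl\{\frac\theta{d^2},\frac1{|k|d}\biggr\}.\qedhere
\]
\end{proof}

\begin{remark}
Let $\e$ be small. For $\e|k|\le\omega_*/2,$ the error is of exact order $\e^2$ at a fixed distance from $\Sigma_0$ in the variable $k,$ by Corollary \ref{limit_only}. In the same range, if $\im z=1$ and $1\le\re z\in\spec A_0,$ then $d\asymp1/|k|$ and the exact order is $\e^2|z|.$ Thus the loss anticipated in \cite{CK} occurs at a fixed distance from the spectrum in $z,$ but not at a fixed distance in $\sqrt z.$ On the whole half-line $\im k=1,$ $\re k\ge0$ one has $\|D_\e(z)\|\asymp\theta,$ and the supremum of the error is of exact order $\e.$
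\end{remark}

One might expect \eqref{main_est} to hold without restriction for all regular laminates. This is false, already for a compactly supported perturbation of a periodic medium.

\begin{proposition}\label{counter}
There are a regular laminate and a sequence of pairs $(\e,k)$ with $\e\to0,$ $\e|k|\to\omega_*,$ such that ${\mathcal E}\asymp\sqrt\e$ and $\|D_\e(z)\|\asymp\e.$
\end{proposition}

\begin{proof}
Let $a=1,$ $|E_0|=2,$ $|F_{-1}|=|F_0|=1/2,$ and let all other layers have length $1.$ Then $\omega_*=\pi/2.$ For a large odd multiple $\omega$ of $\pi,$ set $\e=\omega_*/(\omega+1)$ and $k=\omega+{\rm i}\sqrt\e.$ With $J_n=\{0\}$ one has $\delta_0\asymp1,$ and $\delta_n\asymp1/\e$ for $n\ne0.$ On a half-line the medium is periodic with $\Delta_0(\omega)=-1,$ so $\omega\in\Sigma_0.$ Thus $d=\sqrt\e,$ $\theta\asymp\e$ and ${\mathcal E}\asymp\sqrt\e.$ By Theorem \ref{main}, $\|D_\e(z)\|\ge c\e.$

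For the converse, let $\|f\|=\|g\|=1,$ $v=R_0(z)f$ and $u=R_\e(\bar z)g.$ By \eqref{X}, the sequences $X_n(u),$ $X_n(v)$ have $\ell^2$-norms at most $C\e^{-1/2}.$ By \eqref{w_est}, the terms with $n\ne0$ in \eqref{local} therefore contribute at most $C\e^2\e^{-1}=C\e.$

On $E_{\pm1},$ the identity \eqref{fourier} with $j=0$ and the bound \eqref{w_est} give $|u|\le C\e^2X_{\pm1}(u).$ Hence $|k||u|\le C\sqrt\e$ there. Let $x_0\in\partial E_0$ and $x_1\in\partial E_{\pm1}$ be the endpoints of one of the two short soft layers, and let $\sigma$ be the flux of $u.$ By variation of constants,
\[
\bar ku(x_1)=\bar ku(x_0)\cos(\bar k/2)\pm\sigma(x_0)\sin(\bar k/2)+O(1).
\]
Here $|\cos(\bar k/2)|\le C\sqrt\e,$ $|\sin(\bar k/2)|\ge1$ and $|ku(x_0)|\le C\e^{-1/2}.$ It follows that $Y_0(u)\le C.$ The function $v$ is constant on $E_{\pm1},$ and integration of \eqref{system} over these layers gives $|v|\le C\e^2X_{\pm1}(v).$ So the same argument yields $Y_0(v)\le C.$ By the first estimate in \eqref{w_est}, the term with $n=0$ in \eqref{local} is at most $C\e$ as well.
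\end{proof}

\section{Kronig-Penney form of the limit without periodicity}\label{sec_KP}

In \cite{CK} the equivalence to a $\delta'$-model is obtained by matching Bloch eigenfunctions. In general it follows from the commutation principle, see \cite{Deift}: if $T=U|T|$ is the polar decomposition of a closed densely defined operator, and $T,$ $T^*$ are injective, then $U$ is unitary and $U(T^*T)U^*=TT^*.$

Let $F$ be thick. In ${\mathcal K}:=L^2(F,dx/a)$ consider the operator $B\sigma=-a\sigma'',$ defined on the restrictions to $F$ of those $\sigma\in H^2(\R)$ for which $\sigma''=0$ a.e.\ on $E.$

\begin{proposition}\label{KP}
The operator $B$ is self-adjoint, and there is a unitary $U:H_0\to{\mathcal K},$ independent of $\e$ and $z,$ such that
\[
D_\e(z)=(A_\e-z)^{-1}-U^*(B-z)^{-1}UP_0.
\]
\end{proposition}

\begin{proof}
Let $Tu=au'|_F,$ acting from $H_0$ to $\mathcal K$ with domain $V_0.$ It is closed and injective, and $T^*T=A_0.$ For $\sigma$ as above one has $\sigma'\in V_0,$ and $\langle Tu,\sigma\rangle_{\mathcal K}=\int u'\overline\sigma=-\langle u,\sigma'\rangle$ for all $u\in V_0.$ Hence $T^*\sigma=-\sigma',$ so $B$ is well defined and $B\subset TT^*.$

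Given $h\in{\mathcal K},$ the equation $-\sigma''+b_0\sigma=b_0h$ has a solution in $W_0=H^1(\R),$ by the Riesz theorem. This solution belongs to $H^2(\R)$ and satisfies $\sigma''=0$ on $E.$ Thus $B+1$ is onto, and $B=TT^*.$ Finally, $B\sigma=0$ implies that $\sigma$ is affine, hence zero. So $T^*$ is injective, and the commutation principle applies.
\end{proof}

For a regular laminate, the functions in $\dom B$ are continuously differentiable and affine on each stiff layer. Contract each $E_n$ to a point $y_n.$ Then $B$ becomes the operator $-a\,d^2/dy^2$ on $\R\setminus\{y_n\},$ with the conditions
\[
\sigma'(y_n+0)=\sigma'(y_n-0),\qquad\sigma(y_n+0)-\sigma(y_n-0)=|E_n|\,\sigma'(y_n).
\]
For $a=1$ on $F,$ this is the Kronig-Penney operator with $\delta'$-interactions of strengths $|E_n|$ at the points $y_n.$ Theorem \ref{main} therefore measures the error of the $\delta'$-model, periodic or not.

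\section{Relation to earlier results}

1. The closest works are \cite{CK} and \cite{CCC}; the limit spectrum was found earlier in \cite{CCG}. The limit operator, the rate $\e^2$ at bounded frequencies and the $\delta'$-interpretation in the periodic case all come from these papers. The survey \cite{Survey} suggests that $\delta'$-interactions also arise from non-periodic inhomogeneities. Theorem \ref{measurable} and Proposition \ref{KP} give the exact condition for this in the norm-resolvent sense. For estimates in several dimensions at bounded frequencies, see \cite{CEK,CKS}.

\medskip\noindent
2. High-frequency asymptotics of eigenvalues and eigenfunctions of a two-component string with contrasting stiffness and density were constructed in \cite{BG}. Bloch frequencies of periodic high-contrast chains near the Neumann frequencies of the resonators are studied in \cite{ALLS}, in a scaling where the wave speeds remain comparable. These results concern eigenfrequencies and eigenmodes, whereas \eqref{main_est} concerns the resolvent.

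\medskip\noindent
3. The passage from $q_\e$ to $q_0$ is a large-coupling limit, a point of view used for periodic media in \cite{HL}. Strong convergence always holds by monotonicity of the forms, and abstract results on the rate of norm convergence are given in \cite{BB}. Theorem \ref{measurable} replaces abstract conditions by an explicit geometric quantity. In its proof, \eqref{dual} is the classical principle of complementary energy, and the critical intervals follow Otelbaev's method for weighted inequalities. Retaining selected modes of the components, as in Section \ref{sec_comp}, is the idea of component mode synthesis in structural mechanics.

\medskip\noindent
4. The link between $\delta'$-interactions and Kre\u\i n strings is known, see \cite{KM,EK}. Proposition \ref{KP} is a version of it suited to our setting, and we claim no novelty for that mechanism.

\medskip\noindent
5. For a general regular laminate, when $k$ is both close to the spectrum and outside the range (b) of Theorem \ref{main}, we prove only that $c\,\theta\le\|D_\e(z)\|\le C{\mathcal E}.$ Both bounds are attained, by Proposition \ref{counter} and by Theorem \ref{main}(c) respectively.

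\end{document}
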